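\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\bR}{{\bf R}}
\newcommand{\dM}{\partial M}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A coercive form for Donaldson's $G_{2}$ boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short variational proof of the main theorem of Donaldson's paper \cite{D}. The deformation theory of torsion-free $G_{2}$-structures on closed $7$-manifolds is due to Bryant and Harvey \cite{Br}, Joyce \cite{J} and Hitchin \cite{H}. On a compact manifold $M$ with boundary, Donaldson \cite{D0} proposed to prescribe the pull-back of the $3$-form to $\dM$. In \cite{D} he showed that this problem is elliptic modulo diffeomorphisms. His central result (Theorem 1 there, and also here) concerns the Laplacian on $2$-forms of type $14$, with the boundary conditions
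\[ \alpha\Vert_{\partial,8}=0,\qquad d^{*}\alpha\vert_{\dM}=0, \]
whose meaning we recall in Section 3. It says that this boundary value problem is elliptic and self-adjoint, and that coclosed data have coclosed solutions.

The proof in \cite{D} is the only earlier one that we know. Ellipticity is obtained by reducing to a pseudo-differential operator on $\dM$ and finding the eigenvalues of its symbol in co-ordinates. Self-adjointness comes from a second argument, which uses the Hessian of Hitchin's volume functional and the type decomposition of the exterior derivative. A third argument, on $M\times S^{1}$, shows that the spectrum is bounded on one side. There is also a variational formula (\cite{D}, Proposition 5), but its boundary term contains a derivative and it plays no part in the proof.

We replace the three arguments by one integration by parts. The Laplacian has two Green's formulae, coming from the expressions $dd^{*}+d^{*}d$ and $\nabla^{*}\nabla+R$. If we average them with weights $\frac34$ and $\frac14$, the unwanted derivatives on the boundary cancel. What remains is that the boundary value problem belongs to a symmetric form
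\[ \tfrac14\Vert\nabla\alpha\Vert^{2}+\tfrac34\left(\Vert d\alpha\Vert^{2}+\Vert d^{*}\alpha\Vert^{2}\right)+\mbox{(terms without derivatives)}. \]
This is visibly coercive, so the problem can be treated like the classical Neumann problem. No pseudo-differential operators are needed. The only algebraic fact about $G_{2}$ that enters is that a decomposable $2$-form has two thirds of its squared length in $\Lambda^{2}_{14}$.

The general method is old. Comparing the two Green's formulae is the usual way to prove the Gaffney--Friedrichs inequality (see \cite{S}, Chapter 2). Adding a boundary form of this kind, to gain coercivity while changing the natural boundary condition, is the idea of Costabel's work on Maxwell's equations \cite{C}. Our contribution is the observation that Donaldson's conditions are the natural ones for a convex combination.

The proof of Theorem 1 is complete at the end of Section 3. Section 4 deduces the nonlinear deformation theorem of \cite{D} from it, and Section 5 contains an example and some remarks. No result of \cite{D} is used in any proof. References to that paper follow the numbering of the arXiv version.

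\section{Review of standard theory}

Throughout, $M$ is a compact, connected, oriented $7$-manifold with non-empty boundary, and $\phi$ is a torsion-free $G_{2}$-structure on $M$. We use its metric to identify vectors with $1$-forms. We write $\la\ ,\ \ra$ for the pointwise inner product, $(\ ,\ )$ and $\Vert\ \Vert$ for the $L^{2}$ inner product and norm, and $\Vert\ \Vert_{k}$ for the norm on the Sobolev space $L^{2}_{k}$. The outward unit normal is $\nu$. The notation $\sigma\vert_{\dM}$ means the pull-back of a form, so $\sigma\vert_{\dM}=0$ if and only if $\nu\wedge\sigma=0$ on $\dM$.

There is a parallel orthogonal splitting $\Lambda^{2}=\Lambda^{2}_{7}\oplus\Lambda^{2}_{14}$, where $\Lambda^{2}_{7}$ consists of the contractions $i_{v}\phi$. It is preserved by the Laplacian $\Delta=dd^{*}+d^{*}d=\nabla^{*}\nabla+R$, and the curvature term $R$ is a symmetric bundle map (\cite{J}, Section 3.5). Put
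\[ P=\tfrac32\,\pi_{14}:\Lambda^{2}\to\Lambda^{2}_{14}. \]
This map is symmetric and parallel.

\begin{lem}
For any vectors $x,y,z$ we have $\la P(x\wedge y),x\wedge z\ra=\la x\wedge y,x\wedge z\ra$.
\end{lem}

\begin{proof}
The group $G_{2}$ is transitive on orthonormal pairs $x,y$, so $\la\pi_{14}(x\wedge y),x\wedge y\ra$ has the same value for all such pairs. Summing over a standard basis of $\Lambda^{2}$ gives the trace of $\pi_{14}$, so the value is $14/21=2/3$. This proves the case $z=y$, and the rest follows by polarising in $y$.
\end{proof}

From $(d\eta,\sigma)=(\eta,d^{*}\sigma)+\int_{\dM}\la\nu\wedge\eta,\sigma\ra$, and its analogue for $\nabla$, we get the two Green's formulae:
\begin{align}
(\Delta\alpha,\beta)&=(d\alpha,d\beta)+(d^{*}\alpha,d^{*}\beta)+\int_{\dM}\big(\la d^{*}\alpha,i_{\nu}\beta\ra-\la d\alpha,\nu\wedge\beta\ra\big),\label{hodge}\\
(\Delta\alpha,\beta)&=(\nabla\alpha,\nabla\beta)+(R\alpha,\beta)-\int_{\dM}\la\nabla_{\nu}\alpha,\beta\ra.\label{bochner}
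\end{align}

The analysis we need is the textbook theory of coercive forms. Let $E$ be a Euclidean vector bundle with connection over $M$, let $E'$ be a smooth sub-bundle of its restriction to $\dM$, and let $V$ be the space of $L^{2}_{1}$ sections with boundary values in $E'$.

\begin{prop}
Let $B(\alpha,\beta)$ be a symmetric form on $V$, given by integrating over $M$ an expression which is bilinear in $(\alpha,\nabla\alpha)$ and $(\beta,\nabla\beta)$ and has smooth coefficients. Suppose that $B(\alpha,\alpha)\geq c\Vert\alpha\Vert_{1}^{2}-C\Vert\alpha\Vert^{2}$ on $V$, with $c>0$. For $\alpha\in V$ and $\rho\in L^{2}$, write $T\alpha=\rho$ if $B(\alpha,\beta)=(\rho,\beta)$ for all $\beta\in V$.
\begin{enumerate}
\item The operator $T$ is self-adjoint on $L^{2}$, is bounded below, and has compact resolvent.
\item If $k\geq2$ and $T\alpha\in L^{2}_{k-2}$, then $\alpha\in L^{2}_{k}$ and $\Vert\alpha\Vert_{k}\leq C_{k}(\Vert T\alpha\Vert_{k-2}+\Vert\alpha\Vert)$.
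\end{enumerate}
\end{prop}

The first item follows from the Riesz representation theorem and Rellich's lemma. The second is Nirenberg's difference quotient argument \cite{N}; see \cite{CDN}, Chapter 3, for this setting. In a boundary chart, with a trivialisation in which $E'$ is constant, $V$ is preserved by cut-offs and tangential translations. So the lower bound for $B$ controls tangential derivatives, and the interior equation gives the normal ones. Notice that no ellipticity condition at the boundary is assumed.

\section{The boundary value problem: linear theory}

Along $\dM$, let $\Lambda^{2,\partial}_{8}$ be the bundle of $\gamma\in\Lambda^{2}_{14}$ with $i_{\nu}\gamma=0$. (These are the primitive $(1,1)$-forms for the $SU(3)$-structure on $\dM$, which is how they are described in \cite{D}.) For $\alpha\in\Omega^{2}_{14}$, we write $\alpha\Vert_{\partial,8}$ for the orthogonal projection of the boundary value of $\alpha$ to this bundle.

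For $a$ tangent to $\dM$ and $\gamma\in\Lambda^{2}_{14}$ we have
\begin{equation}\label{pair}
\la\gamma,P(\nu\wedge a)\ra=\tfrac32\la i_{\nu}\gamma,a\ra,\qquad i_{\nu}P(\nu\wedge a)=a,
\end{equation}
the first by the definition of $P$ and the second by Lemma 1. So the forms $P(\nu\wedge a)$ make up the orthogonal complement of $\Lambda^{2,\partial}_{8}$ in $\Lambda^{2}_{14}$, which has rank $6$, and
\begin{equation}\label{first}
\alpha\Vert_{\partial,8}=0\quad\Longleftrightarrow\quad \alpha=P(\nu\wedge a)\mbox{ on }\dM,\mbox{ where }a=i_{\nu}\alpha.
\end{equation}

\begin{thm}[Donaldson]
On $\Omega^{2}_{14}(M)$, the boundary value problem
\begin{equation}\label{bvp}
\Delta\alpha=\rho,\qquad \alpha\Vert_{\partial,8}=0,\qquad d^{*}\alpha\vert_{\dM}=0
\end{equation}
is elliptic and self-adjoint. When $d^{*}\rho=0$, every solution has $d^{*}\alpha=0$.
\end{thm}

We prove the first assertion in the following precise form. Let $\cD$ be the space of $L^{2}_{2}$ sections of $\Lambda^{2}_{14}$ satisfying both boundary conditions.
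\begin{enumerate}
\item[(a)] The operator $\Delta$ with domain $\cD$ is self-adjoint on $L^{2}$. In particular the boundary conditions coincide with their adjoint conditions. The spectrum is discrete and bounded below.
\item[(b)] The kernel $\tilde H$ is a finite-dimensional space of smooth forms. For $k\geq 2$ and $\rho\in L^{2}_{k-2}$, the problem is soluble if and only if $\rho\perp\tilde H$, and then the solution orthogonal to $\tilde H$ satisfies $\Vert\alpha\Vert_{k}\leq C_{k}\Vert\rho\Vert_{k-2}$.
\item[(c)] The boundary conditions satisfy the Lopatinski--Shapiro condition.
\end{enumerate}

Everything rests on the following pointwise identity.

\begin{lem}
There is a smooth symmetric bilinear form $F$ on $T\dM$, depending linearly on the second fundamental form, with the following property. If $\alpha,\beta\in\Omega^{2}_{14}$ have $\alpha\Vert_{\partial,8}=\beta\Vert_{\partial,8}=0$, and $a=i_{\nu}\alpha$, $b=i_{\nu}\beta$, then on $\dM$
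\[ \la d\alpha,\nu\wedge\beta\ra+\la d^{*}\alpha,b\ra+\tfrac13\la\nabla_{\nu}\alpha,\beta\ra=-F(a,b). \]
\end{lem}

\begin{proof}
At a boundary point take $e_{0}=\nu$ and orthonormal principal directions $e_{1},\dots,e_{6}$, with $\nabla_{j}\nu=\kappa_{j}e_{j}$. Write $i_{j}$ for contraction with $e_{j}$. Since $d=\sum e_{j}\wedge\nabla_{j}$ and $d^{*}=-\sum i_{j}\nabla_{j}$, we have
\[ \la d\alpha,\nu\wedge\beta\ra+\la d^{*}\alpha,b\ra=\la\nabla_{\nu}\alpha,\beta\ra-\sum_{j=0}^{6}C_{j}(\nabla_{j}\alpha), \]
where $C_{j}(\gamma)=\la i_{\nu}\gamma,i_{j}\beta\ra+\la i_{j}\gamma,b\ra$. By (\ref{pair}) and (\ref{first}), the term $j=0$ is
\[ C_{0}(\nabla_{\nu}\alpha)=2\la i_{\nu}\nabla_{\nu}\alpha,b\ra=\tfrac43\la\nabla_{\nu}\alpha,\beta\ra. \]
It remains to show that the terms $j\geq1$ add up to a form $F(a,b)$ as stated.

For $j\geq1$ and tangential $u$, let $K_{j}u$ be the tangential part of $i_{j}P(\nu\wedge u)$. The map $K_{j}$ is skew, because Lemma 1 gives
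\[ \la K_{j}u,u\ra=\la P(\nu\wedge u),e_{j}\wedge u\ra=\la\nu\wedge u,e_{j}\wedge u\ra=0. \]
As $P$ is symmetric, for tangential $u,w$ we have $\la i_{\nu}P(e_{j}\wedge u),w\ra=\la u,K_{j}w\ra$. Hence $i_{\nu}P(e_{j}\wedge u)=-K_{j}u$. Now differentiate (\ref{first}) along the boundary:
\[ \nabla_{j}\alpha=P(\nu\wedge a_{j})+\kappa_{j}P(e_{j}\wedge a), \]
where $a_{j}$ is the tangential part of $\nabla_{j}a$. The two pieces give
\begin{align*}
C_{j}(P(\nu\wedge a_{j}))&=\la a_{j},K_{j}b\ra+\la K_{j}a_{j},b\ra=0,\\
C_{j}(P(e_{j}\wedge a))&=-\la K_{j}a,K_{j}b\ra+\la e_{j}\wedge a,e_{j}\wedge b\ra,
\end{align*}
using Lemma 1 for the last term. So the identity holds with
\[ F(a,b)=\sum_{j=1}^{6}\kappa_{j}\big(\la e_{j}\wedge a,e_{j}\wedge b\ra-\la K_{j}a,K_{j}b\ra\big). \]
This is symmetric in $a,b$. It is a contraction of the second fundamental form with a smooth tensor, so it is smooth.
\end{proof}

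\begin{proof}[Proof of Theorem 1]
Let $V$ be the space of $L^{2}_{1}$ sections of $\Lambda^{2}_{14}$ with $\alpha\Vert_{\partial,8}=0$. Add $\frac34$ of (\ref{hodge}) to $\frac14$ of (\ref{bochner}) and apply Lemma 2. For smooth $\alpha,\beta\in V$ the result is
\begin{equation}\label{main}
(\Delta\alpha,\beta)=B(\alpha,\beta)+\tfrac32\int_{\dM}\la d^{*}\alpha,b\ra,
\end{equation}
where $B$ is the symmetric form
\begin{multline*}
B(\alpha,\beta)=\tfrac14(\nabla\alpha,\nabla\beta)+\tfrac34(d\alpha,d\beta)+\tfrac34(d^{*}\alpha,d^{*}\beta)\\
+\tfrac14(R\alpha,\beta)+\tfrac34\int_{\dM}F(a,b).
\end{multline*}
By continuity (\ref{main}) holds for all $\alpha\in V\cap L^{2}_{2}$ and $\beta\in V$.

Extend $\nu$ and $F$ smoothly over $M$. The divergence theorem turns the last term of $B$ into an integral over $M$, each term of which contains at most one derivative. So $B$ has the shape required in Proposition 1, and
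\[ B(\alpha,\alpha)\geq\tfrac14\Vert\nabla\alpha\Vert^{2}-C\Vert\alpha\Vert\,\Vert\alpha\Vert_{1}\geq\tfrac18\Vert\alpha\Vert_{1}^{2}-C'\Vert\alpha\Vert^{2}. \]
Let $T$ be the associated self-adjoint operator. If $\alpha\in\cD$, then (\ref{main}) says that $T\alpha=\Delta\alpha$. Conversely, let $\alpha$ be in the domain of $T$, so that $\alpha\in L^{2}_{2}$. Taking $\beta$ supported in the interior shows that $T\alpha=\Delta\alpha$. The boundary integral in (\ref{main}) then vanishes for every tangential $b$, so $\alpha\in\cD$. Thus $T$ is $\Delta$ with domain $\cD$, and Proposition 1 gives (a) and (b).

For (c), freeze the coefficients at a boundary point, to get the same problem on the flat half-space $\bR^{6}\times(-\infty,0]$. The bounded harmonic forms with tangential frequency $\xi\neq0$ are $\alpha=e^{i\xi\cdot x+|\xi|t}\alpha_{0}$, with $\alpha_{0}$ in the complexification of $\Lambda^{2}_{14}$. The boundary operators map this $14$-dimensional space to a space of dimension $8+6$, and (c) asserts that the map is an isomorphism. Suppose that $\alpha$ is in its kernel. The real and imaginary parts of $\alpha$ descend to $T^{6}\times(-\infty,0]$, for a suitable flat torus, and decay exponentially. We can apply (\ref{main}) to them there, with $R=0$ and $F=0$. This gives $\nabla\alpha=0$, so $\alpha_{0}=0$.

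The last assertion has the usual proof from Hodge theory, as in \cite{D}. Let $\alpha$ solve (\ref{bvp}) with $\rho$ smooth and coclosed, and put $\eta=d^{*}\alpha$. Then $d^{*}d\eta=d^{*}\rho=0$ and $\eta\vert_{\dM}=0$. Hence $\Vert d\eta\Vert^{2}=(\eta,d^{*}d\eta)=0$, and then $\Vert\eta\Vert^{2}=(d\eta,\alpha)=0$.
\end{proof}

\section{The nonlinear problem}

We now show how Theorem 1 leads to the deformation theorem of \cite{D}. The outline follows that paper, except that we put the gauge conditions into the equation, in the manner of DeTurck \cite{DT}.

Write $\Theta(\psi)=*_{\psi}\psi$ for a positive $3$-form $\psi$, and $W(\psi)=-*d\Theta(\psi)=d^{*}(*\Theta(\psi))$. Operators without a label are those of $\phi$. A closed $\psi$ is torsion-free when $W(\psi)=0$. We use these standard facts (\cite{Br2}; \cite{J}, Chapter 10).
\begin{itemize}
\item For a $2$-form, $\gamma\wedge\phi=2*\gamma_{7}-*\gamma_{14}$ and $\gamma_{14}\wedge*\phi=0$. For a $3$-form, $|\xi\wedge\phi|^{2}=4|\pi_{7}\xi|^{2}$.
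\item The derivative of $\Theta$ at $\phi$ is $*(\frac43\pi_{1}+\pi_{7}-\pi_{27})$.
\item If $\psi$ is closed, then $d\Theta(\psi)$ lies in the $14$-dimensional summand of $\Lambda^{5}$ defined by $\psi$. So $|\pi_{7}W(\psi)|\leq\epsilon|\pi_{14}W(\psi)|$, where $\epsilon\to0$ as $\psi\to\phi$ in $C^{0}$.
\end{itemize}
The first item shows that
\begin{equation}\label{closed}
d\kappa=0\quad\Longrightarrow\quad d^{*}\kappa_{14}=2d^{*}\kappa_{7}=\tfrac23d^{*}\kappa.
\end{equation}
By the second, the linearisation of $\gamma\mapsto W(\phi+d\gamma)$ is $L=d^{*}(\frac43\pi_{1}+\pi_{7}-\pi_{27})d$. We have the known formula
\begin{equation}\label{L}
L\gamma=-\Delta\gamma_{14}+\tfrac32\pi_{14}dd^{*}\gamma_{14}.
\end{equation}
Indeed $L$ is formally self-adjoint and kills $\Omega^{2}_{7}$, by diffeomorphism invariance. For $\alpha\in\Omega^{2}_{14}$ supported in the interior we have $d\alpha\wedge*\phi=0$ and $d\alpha\wedge\phi=-d*\alpha$. Hence $(L\alpha,\alpha)=\frac12\Vert d^{*}\alpha\Vert^{2}-\Vert d\alpha\Vert^{2}$, and (\ref{L}) follows by polarisation.

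Fix an integer $s\geq5$. For a closed $3$-form $\theta$, let $\cP_{\theta}$ be the set of positive forms $\phi+\theta+d\gamma$ with $\gamma\in L^{2}_{s+1}$ and $\gamma\vert_{\dM}=0$. These are the forms with the same enhanced boundary value as $\phi+\theta$, in the language of \cite{D}. Let $\cG$ be the identity component of the group of $L^{2}_{s+1}$ diffeomorphisms fixing $\dM$ pointwise. The space of infinitesimal deformations is
\[ H_{\phi}=\frac{\{d\gamma:\gamma\in\Omega^{2},\ L\gamma=0,\ \gamma\vert_{\dM}=0\}}{\{d\beta:\beta\in\Omega^{2}_{7},\ \beta=0\mbox{ on }\dM\}}. \]

\subsection{Gauge fixing}

We recall the Hodge--Morrey decomposition (\cite{S}, Section 2.4). The forms $d\eta$, with $\eta\in L^{2}_{k+1}$ and $\eta\vert_{\dM}=0$, make up a closed subspace of $L^{2}_{k}$, and the coclosed forms are a complement. One can choose $\eta$ with $\Vert\eta\Vert_{k+1}\leq C\Vert d\eta\Vert_{k}$. Also the space $\cH$ of closed and coclosed $2$-forms with $h\vert_{\dM}=0$ is finite-dimensional and consists of smooth forms.

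Given a $2$-form $\gamma$ with $\gamma\vert_{\dM}=0$, write $\gamma_{14}$ as $d\eta$ plus a coclosed form in this way, and replace $\gamma$ by $\gamma-\frac32d\eta$. By (\ref{closed}) this achieves
\begin{equation}\label{coulomb}
d^{*}\gamma_{14}=0,
\end{equation}
without changing $d\gamma$ or $\gamma\vert_{\dM}$, and the operation is bounded on $L^{2}_{s+1}$.

The group $\cG$ acts continuously on $L^{2}_{s}$ forms \cite{E}. It preserves $\cP_{\theta}$: this follows from the homotopy formula for smooth diffeomorphisms, and in general by approximation and the closedness just recalled. Let $X_{7}$ be the space of $L^{2}_{s+1}$ sections of $\Lambda^{2}_{7}$ which vanish on $\dM$.

\begin{lem}
The map $\pi_{7}d^{*}d:X_{7}\to L^{2}_{s-1}(\Lambda^{2}_{7})$ is an isomorphism.
\end{lem}

\begin{proof}
The metric is Ricci-flat, so $R=0$ on $\Lambda^{2}_{7}\cong TM$. For a section $\beta$ vanishing on $\dM$, this and $2d*\beta=d\beta\wedge\phi$ give $\Vert\nabla\beta\Vert^{2}=\Vert d\beta\Vert^{2}+\Vert d^{*}\beta\Vert^{2}\leq C\Vert d\beta\Vert^{2}$. By the Poincar\'e inequality $\Vert\beta\Vert_{1}\leq C'\Vert d\beta\Vert$. Now apply Proposition 1 with $E'=0$.
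\end{proof}

The next lemma is Ebin's slice construction \cite{E}, which was adapted to manifolds with boundary by Fine, Lotay and Singer \cite{FLS}.

\begin{lem}
For $\psi$ near $\phi$ in $L^{2}_{s}$ there is an $f\in\cG$ with $\pi_{7}d^{*}(f^{*}\psi-\phi)=0$, chosen so that $f^{*}\psi\to\phi$ as $\psi\to\phi$.
\end{lem}

\begin{proof}
A small $L^{2}_{s+1}$ vector field $v$ vanishing on $\dM$ defines $\exp(v)\in\cG$. Since $\phi$ is smooth, $\phi_{v}=\exp(v)^{*}\phi\in L^{2}_{s}$ depends smoothly on $v$. Let $\pi_{7}^{v}$ and $d^{*}_{v}$ be the operators defined by $\phi_{v}$. The map
\[ (v,\psi)\mapsto\pi_{7}\pi_{7}^{v}d_{v}^{*}(\psi-\phi_{v})\in L^{2}_{s-1} \]
is smooth and vanishes at $(0,\phi)$. Its derivative in $v$ there is $-\pi_{7}d^{*}d(i_{v}\phi)$, an isomorphism by Lemma 3. The implicit function theorem gives a zero $v(\psi)$, tending to $0$ as $\psi\to\phi$. Since $\pi_{7}$ is injective on the image of $\pi_{7}^{v}$, we have $\pi_{7}^{v}d_{v}^{*}(\psi-\phi_{v})=0$. Pull this equation back by $f=\exp(v)^{-1}$.
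\end{proof}

\subsection{A Fredholm equation}

Let $X$ be the space of $L^{2}_{s+1}$ $2$-forms with $\gamma\vert_{\dM}=0$ and $d^{*}\gamma_{14}\vert_{\dM}=0$, and let $Y=L^{2}_{s-1}(\Lambda^{2})$. For small closed $\theta\in L^{2}_{s}$ and small $\gamma\in X$ put
\[ \cF_{\theta}(\gamma)=\pi_{14}\left(W(\phi+\theta+d\gamma)-\tfrac32dd^{*}\gamma_{14}\right)-\pi_{7}d^{*}(\theta+d\gamma)\in Y. \]
This is a smooth function of $(\theta,\gamma)$. For $h\in\cH$ the form $h_{14}$ is coclosed, by (\ref{closed}). So $\cH\subset X$, translation by $\cH$ does not change $\cF_{\theta}$, and there is an induced map $\overline{\cF}_{\theta}$ from a neighbourhood of $0$ in $X/\cH$ to $Y/\pi_{14}\cH$.

\begin{prop}
\begin{enumerate}
\item The derivative of $\overline{\cF}_{0}$ at $0$ is Fredholm of index $0$, with kernel isomorphic to $H_{\phi}$.
\item If $\theta,\gamma$ are small and $\overline{\cF}_{\theta}(\gamma)=0$, then $\cF_{\theta}(\gamma)=0$ and $\phi+\theta+d\gamma$ is torsion-free.
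\item If $\theta$ is small, every torsion-free $\psi\in\cP_{\theta}$ near $\phi$ is $\cG$-equivalent to $\phi+\theta+d\gamma$ for a small zero $\gamma$ of $\cF_{\theta}$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{L}) the derivative of $\cF_{0}$ at $0$ is $D\gamma=-\Delta\gamma_{14}-\pi_{7}d^{*}d\gamma$. The boundary values of forms in $X$ are the $\nu\wedge a$, so (\ref{pair}) and (\ref{first}) show that $\pi_{14}$ maps $X$ onto $\cD\cap L^{2}_{s+1}$ with kernel $X_{7}$. Thus $D$ is triangular, and its diagonal blocks are, up to sign, the operators of Theorem 1 and Lemma 3. It therefore has index $0$, its kernel consists of smooth forms, and its image is the orthogonal complement of $\tilde H$. Now $\cH\subset\ker D$, and $\pi_{14}$ embeds $\cH$ in $\tilde H$ by Lemma 3. So the induced map on the quotients has index $0$ and kernel $\ker D/\cH$.

If $D\gamma=0$ then $d^{*}\gamma_{14}=0$ by Theorem 1, so $L\gamma=0$ and $d\gamma$ defines a class in $H_{\phi}$. Every class arises in this way, since we can arrange $\pi_{7}d^{*}d\gamma=0$ by Lemma 3 and then impose (\ref{coulomb}). If the class is zero then $d\gamma=0$ by Lemma 3, and $\gamma\in\cH$ by (\ref{closed}). This proves the first item.

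For the second we use an absorption argument, like that of \cite{D}, Lemma 6. Suppose that $\cF_{\theta}(\gamma)=h_{14}$ with $h\in\cH$. Put
\[ \sigma=W(\phi+\theta+d\gamma),\qquad\eta=d^{*}\gamma_{14},\qquad\kappa=\tfrac32d\eta+h, \]
so that $\sigma_{14}=\kappa_{14}$ and $\eta\vert_{\dM}=0$. By Stokes' theorem $\int_{M}d\eta\wedge d\eta\wedge\phi=0$, which says that $\Vert\pi_{14}d\eta\Vert^{2}=2\Vert\pi_{7}d\eta\Vert^{2}$. The coclosed form $h_{14}$ is orthogonal to $\pi_{14}d\eta$, and $\pi_{14}$ is injective on the finite-dimensional space $\cH$. Hence $\Vert\kappa_{7}\Vert\leq C\Vert\kappa_{14}\Vert$, with $C$ depending only on $\phi$. On the other hand $(\sigma,\kappa)=0$, since $\sigma$ is coexact, $d\kappa=0$ and $\kappa\vert_{\dM}=0$. So
\[ \Vert\sigma_{14}\Vert^{2}=-(\sigma_{7},\kappa_{7})\leq C\epsilon\Vert\sigma_{14}\Vert^{2}. \]
Once $C\epsilon<1$ this forces $\sigma_{14}=0$. Then $\sigma=0$, and $h_{14}=0$ by the orthogonality above.

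For the third item, take $f$ from Lemma 4 and write $f^{*}\psi=\phi+\theta+d\gamma$, with $\gamma$ small, $\gamma\vert_{\dM}=0$ and (\ref{coulomb}) satisfied. Then $\gamma\in X$ and each term of $\cF_{\theta}(\gamma)$ vanishes.
\end{proof}

\begin{thm}[Donaldson]
Suppose that $H_{\phi}=0$. There is a neighbourhood $U$ of $\phi$ in $L^{2}_{s}$ such that, for every smooth closed $\theta$ which is small enough in $L^{2}_{s}$, the set $\cP_{\theta}\cap U$ contains a smooth torsion-free structure. Any two torsion-free structures in this set are $\cG$-equivalent.
\end{thm}

\begin{proof}
By the first item of Proposition 2 and the implicit function theorem, $\overline{\cF}_{\theta}$ has a unique small zero $\gamma$, which tends to $0$ with $\theta$. The other two items give existence and uniqueness.

To see that $\gamma$ is smooth, note that it lies in $L^{2}_{6}\subset C^{2,1/2}$ and solves the second order system $\cF_{\theta}(\gamma)=0$, with the boundary conditions defining $X$. The triangular operator $D$ is elliptic and satisfies the Lopatinski--Shapiro condition, by Theorem 1 and because its other block is a strongly elliptic Dirichlet problem. These are open conditions on the leading coefficients, so they also hold for the linearisation at $\gamma$. A $C^{2,1/2}$ solution of a nonlinear boundary value problem with smooth data and elliptic linearisation is smooth up to the boundary (\cite{M}, Section 6.8).
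\end{proof}

\section{Examples and questions}

The unit ball in $\bR^{7}$ gives a check on the constants in (\ref{main}). For a constant unit vector $c$, let $\alpha=P(x\wedge c)$, where $x$ is the position vector. Then $\Delta\alpha=0$, and (\ref{first}) holds with $a$ the tangential part of $c$. One finds
\[ d^{*}\alpha=-6c,\qquad|\nabla\alpha|^{2}=|d\alpha|^{2}=9,\qquad F(a,a)=4|a|^{2}, \]
and $\int_{\dM}|a|^{2}=6\,{\rm Vol}(M)$. So $B(\alpha,\alpha)=(36+18)\,{\rm Vol}(M)$, while the boundary term in (\ref{main}) is $-54\,{\rm Vol}(M)$, as it should be.

The proof of Theorem 1 applies beyond $G_{2}$. Let $E\subset\Lambda^{2}$ be a parallel sub-bundle over any compact Riemannian manifold with boundary, and suppose that $|\pi_{E}(x\wedge y)|^{2}=\lambda|x\wedge y|^{2}$ for a constant $\lambda>0$. Take $P=\lambda^{-1}\pi_{E}$, and take (\ref{first}) as the first boundary condition. Lemma 2 then holds with $2\lambda-1$ in place of $\frac13$, and the weights of the two Green's formulae become $\frac1{2\lambda}$ and $1-\frac1{2\lambda}$. So Theorem 1 holds for $E$ whenever $\lambda>\frac12$. This includes $\Lambda^{2}_{21}$ on a manifold with a torsion-free ${\rm Spin}(7)$-structure, where $\lambda=\frac34$. For $\Lambda^{2}_{7}$ on a $G_{2}$-manifold we have $\lambda=\frac13$ and the second weight is negative. This agrees with Donaldson's remark that the corresponding problem is not elliptic.

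Finally, Donaldson asks whether the Hessian of the volume functional is always negative semi-definite (\cite{D}, Question 2). By (\ref{L}) and (\ref{main}), the question is whether $B(\alpha,\alpha)\geq0$ for all coclosed $\alpha\in V$. The terms $R$ and $F$ have no sign in general, and we do not settle this.

\end{document}
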